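\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\set}[1]{\{#1\}}

\title{A Short Proof that Computing the Polytope Diameter is $\Pi^p_2$-hard (Already for Perfect Matchings)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frieze and Teng asked in 1994 whether bounding the diameter of a polytope is a $\Pi^p_2$-complete problem. Wulf [FOCS25] proved that it is for the bipartite perfect matching polytope, by a reduction built from five kinds of gadgets. We give a short, self-contained proof of his theorem. It uses a single gadget on four vertices, and its lower bound is one double count.

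The same reduction shows that approximating the diameter of this polytope within some factor $1+\varepsilon$ is $\Pi^p_2$-hard. This strengthens Wulf's inapproximability theorem and answers one of his questions. Both results carry over to the circuit diameter.
\end{abstract}

\section{Introduction}

The \emph{diameter} $\diam(P)$ of a polytope $P$ is the largest distance between two vertices in the graph of $P$. The simplex method walks along the edges of this graph, so the diameter limits what any pivot rule can achieve in the worst case.

\textbf{The complexity of computing the diameter.}
Frieze and Teng \cite{FT94} showed that computing $\diam(P)$ from an inequality description is weakly NP-hard. Sanit\`a \cite{San18} obtained strong NP-hardness using fractional matching polytopes, and N\"obel and Steiner \cite{NS25} did so using bipartite perfect matching polytopes. A bound on the diameter asserts that \emph{for all} pairs of vertices there \emph{exists} a short path. This led Frieze and Teng to ask whether the decision problem is complete for $\Pi^p_2$. Wulf \cite{Wul25} recently established $\Pi^p_2$-hardness.

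\textbf{Bipartite perfect matchings.}
For a bipartite graph $G=(V,E)$, let $P_G\subseteq\mathbb{R}^E$ be the convex hull of the incidence vectors of its perfect matchings. It is described by the totally unimodular system $x\ge0$ and $\sum_{e\ni v}x_e=1$ for $v\in V$. We study the following problem.
\begin{quote}
\textbf{Problem}: \textsc{BPM-Diameter-Decision}

\textbf{Input}: A simple bipartite graph $G$ and a positive integer $t$.

\textbf{Question}: Does $\diam(P_G)\le t$ hold?
\end{quote}

\subsection{Our contribution}

Our main contribution is a new proof of the following theorem.

\begin{theorem}[Wulf \cite{Wul25}]\label{thm:main}
\textsc{BPM-Diameter-Decision} is $\Pi^p_2$-complete.
\end{theorem}

The original proof, which is the only earlier one we know of, turns a Hamiltonian cycle instance of size $n$ into a graph on $\Theta(n^9)$ vertices. It combines towers, cities, XOR-gadgets, ladders and $\forall$-gadgets. These behave as intended only on so-called regular cycles, so the proof must bound both the number of irregular cycles and their effect on the gadgets.

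We use one gadget, the \emph{kite} of Figure~\ref{fig:kite}, and obtain a graph on $\Theta(n^3)$ vertices. A single inequality handles all cycles at once. Our proof relies on two outside facts: the $\Pi^p_2$-completeness of $\forall\exists$-3SAT, and Chv\'atal's description of the edges of $P_G$.

Wulf also proved that approximating $\diam(P_G)$ within some constant factor $1+\varepsilon$ is NP-hard, and asked whether approximation is even $\Pi^p_2$-hard. Applying our reduction to a known gap version of $\forall\exists$-3SAT shows that it is.

\begin{theorem}\label{thm:gap}
There is a constant $\varepsilon>0$ such that, given a simple bipartite graph $G$ and a positive integer $t$, it is $\Pi^p_2$-hard to distinguish $\diam(P_G)\le t$ from $\diam(P_G)>(1+\varepsilon)t$.
\end{theorem}

\subsection{Applications to the circuit diameter}

The \emph{circuit diameter} \cite{BFH15} allows maximal steps along any circuit of the constraint system, instead of steps along edges only. From a vertex of $P_G$, such steps lead precisely to the adjacent vertices \cite[Lemma~2]{CS23}. The two diameters of $P_G$ therefore coincide, as already exploited in \cite{NS25,Wul25}.

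\begin{cor}
Theorems~\ref{thm:main} and~\ref{thm:gap} also hold for the circuit diameter of $P_G$.
\end{cor}

\subsection{Related work}

Our proof keeps several ideas of its two predecessors. N\"obel and Steiner \cite{NS25} had the idea of placing gadgets at all vertices of a graph so that a Hamiltonian cycle can work on all of them simultaneously. They also showed that $O(n)$ preparatory steps become negligible once the gadgets require enough work. Wulf \cite{Wul25} had the idea of encoding the universal quantifier in the two matchings, using many parallel copies of a gadget with two sides, one of which is cheaper to use. He also lets the Hamiltonian cycle vary along the path. What is new here is the kite, its use as the only gadget, and the resulting analysis.

Our base problem is a variant of Wulf's $\forall\exists$-\textsc{HamCycle}. A related problem was studied earlier by Ko and Lin \cite{KL95}. We derive its hardness from the textbook reduction to directed Hamiltonicity \cite{Sip13} and the standard splitting of vertices into paths \cite{Kar72,Kri75}, and we include the full argument.

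The distance between two given vertices of $P_G$ is hard to compute \cite{ACH21,IKK22} and to approximate \cite{CS23}. Dorfer \cite{Dor26} proved $\Pi^p_2$-completeness for the diameter of a different flip graph, in which matchings miss one vertex and a step exchanges a single edge. Black and Steiner \cite{BS26} showed that the diameter of simple polytopes is NP-hard to compute.

\section{Technical Overview}

We write PM for perfect matching. The symmetric difference of two PMs consists of vertex-disjoint cycles, and adjacency in $P_G$ can be read off from it.

\begin{lemma*}[Chv\'atal \cite{Chv75}]
Two PMs $M,M'$ of $G$ give adjacent vertices of $P_G$ if and only if $M\symdiff M'$ is a single cycle.
\end{lemma*}

We call such a cycle a \emph{flip} and say that its edges are \emph{flipped}. So $\diam(P_G)$ is the maximum of $\dist(M,M')$, the least number of flips leading from $M$ to $M'$. We reduce from a Hamiltonian cycle problem in which an adversary selects one of two neighborhoods for each vertex on one side.

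\begin{definition}
A \emph{list graph} is a simple bipartite graph $H$ with sides $U,W$ of equal size $n\ge2$, in which the neighborhood of each $u\in U$ is given as a union $L_0(u)\cup L_1(u)$ of two possibly overlapping lists. A \emph{pattern} is a map $\sigma\colon U\to\set{0,1}$. It defines the spanning subgraph $H_\sigma$ in which $u$ has neighborhood $L_{\sigma(u)}(u)$. A \emph{backbone} is an edge set $F$ that, for every $\sigma$, is a PM of $H_\sigma$ and lies in every Hamiltonian cycle of $H_\sigma$.
\end{definition}

It is $\Pi^p_2$-hard to decide whether all $H_\sigma$ are Hamiltonian (Lemma~\ref{lem:base}). Given a list graph $H$ with a backbone and an integer $N\ge1$, we attach $N+1$ kites to each $u\in U$ and obtain a bipartite graph $G_H$ with the following two properties.

\begin{lemma}\label{lem:upper}
If $H_\sigma$ is Hamiltonian for every pattern $\sigma$, then $\diam(P_{G_H})\le N+2n$.
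\end{lemma}

\begin{lemma}\label{lem:lower}
If $H_\sigma$ is not Hamiltonian for some pattern $\sigma$, then $\diam(P_{G_H})>N+\frac{N}{4n}$.
\end{lemma}

For $N=8n^2$ the two bounds agree, which yields Theorem~\ref{thm:main}.

A kite at $u$ has two exits, joined to $L_0(u)$ and $L_1(u)$. Whatever change is required inside the kite, some exit allows it to be made in two visits. A Hamiltonian cycle makes $2n$ visits at once, so about $N$ flips suffice. Conversely, for either exit there is a change that takes four visits if that exit is avoided. By requiring such changes, the two PMs prescribe a pattern $\sigma$. To keep up the pace, some flip must then make $2n$ visits through the prescribed exits, and this flip is a Hamiltonian cycle of $H_\sigma$.

\section{Preliminaries}

A language belongs to $\Pi^p_2$ if membership of $x$ can be written as $\forall y\,\exists z\colon Q(x,y,z)$, with $y,z$ of polynomial length and $Q$ decidable in polynomial time. An instance of $\forall\exists$-3SAT is a 3-CNF formula $\varphi$ whose variables are labeled universal or existential. It is a yes-instance if every assignment $\alpha$ of the universal variables extends to a satisfying assignment. This problem is $\Pi^p_2$-complete \cite{Sto76,Wra76}. We assume that every variable occurs in $\varphi$.

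For convenience, our graph $G_H$ has parallel edges, and two parallel edges count as a cycle. They can be removed by replacing edges with paths of length three, which preserves bipartiteness. A PM that used the edge now uses the two end edges of the path, and any other PM uses the middle edge. This is a bijection between PMs that preserves the number of cycles in every symmetric difference, and hence all distances.

\section{The Reduction}

\subsection{Containment}

Flipping the cycles of $M\symdiff M'$ one by one shows that $\dist(M,M')\le|V|$. Hence $\diam(P_G)\le t$ if and only if for all PMs $M,M'$ there exists a sequence of at most $\min(t,|V|)$ flips from $M$ to $M'$. Such a sequence can be checked in polynomial time, so the problem lies in $\Pi^p_2$.

\subsection{The Base Problem}\label{sec:base}

Let $\varphi$ be an instance of $\forall\exists$-3SAT with variables $z_1,\dots,z_p$. The textbook digraph $D$ has one vertex for each clause, and the following parts for each variable $z_i$, where $q$ is its number of occurrences.
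\begin{itemize}
\item There is a \emph{row} $R_i$ of vertices $r_0,\dots,r_{3q+2}$, with both arcs between consecutive vertices.
\item There is a vertex $s_i$ with arcs to both ends of $R_i$. Both ends have an arc to $s_{i+1}$, where $s_{p+1}=s_1$.
\item If the $h$-th occurrence of $z_i$ lies in the clause with vertex $k$, there is a \emph{detour}. It is $r_{3h-1}\to k\to r_{3h}$ for a positive occurrence and $r_{3h}\to k\to r_{3h-1}$ for a negative one.
\end{itemize}
For an assignment $\alpha$ of the universal variables, we obtain $D_\alpha$ by deleting one arc for each universal $z_i$: the arc $s_i\to r_{3q+2}$ if $\alpha(z_i)=1$, and the arc $s_i\to r_0$ if $\alpha(z_i)=0$.

\begin{lemma}\label{lem:row}
Let $S$ be a set of arcs of $D_\alpha$. Suppose that every vertex of $R_i$ has exactly one entering and one leaving arc in $S$, and that $S$ has no $2$-cycle inside $R_i$. Then some value of $z_i$, equal to $\alpha(z_i)$ if $z_i$ is universal, satisfies every clause whose vertex is entered from $R_i$ in $S$.
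\end{lemma}
\begin{proof}
Consider a detour $x\to k\to x'$, and let $y,x,x',y'$ be consecutive in the row. Since $y$ has only two neighbors, $S$ contains an arc between $y$ and $x$. Suppose that $S$ contains $x\to k$. Then it contains $y\to x$. So $x'$ cannot be left towards $x$, and is left towards $y'$. Now $x'$ can be entered neither from $x$ nor from $y'$, so $S$ contains $k\to x'$. Symmetrically, if $S$ contains $k\to x'$, then it contains $x\to k$.

Replace every detour of $R_i$ that lies in $S$ by the arc $x\to x'$. This creates no $2$-cycle. Each inner vertex of the row is now entered from one row neighbor and left towards the other. So the row is a directed path, and its first vertex is entered from $s_i$. Set $z_i=1$ if this vertex is $r_0$, and $z_i=0$ otherwise. This agrees with $\alpha$. The replaced detours point along the path, so they belong to true literals.
\end{proof}

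\begin{lemma}\label{lem:base}
From $\varphi$ one can compute in polynomial time a list graph $H$ with a backbone, such that $\varphi$ is a yes-instance if and only if $H_\sigma$ is Hamiltonian for every pattern $\sigma$.
\end{lemma}
\begin{proof}
If $\alpha$ extends to a satisfying assignment, run through $s_1,R_1,\dots,s_p,R_p$, starting $R_i$ at $r_0$ exactly if $z_i=1$. For each clause, take the detour of one true literal. This gives a Hamiltonian cycle of $D_\alpha$. Conversely, if $D_\alpha$ has a Hamiltonian cycle, then Lemma~\ref{lem:row} applies to all rows and yields a satisfying extension of $\alpha$.

To obtain $H$, replace each vertex $x$ of $D$ by a path $x^1x^2x^3x^4$ and each arc $x\to y$ by the edge $x^4y^1$. The side $U$ consists of all vertices $x^2$ and $x^4$. Both lists of a vertex equal its neighborhood, with one exception: for universal $z_i$, the list $L_j(s_i^4)$ omits the neighbor whose arc is deleted when $\alpha(z_i)=j$. Thus $H_\sigma$ is the split version of $D_\alpha$, where $\alpha(z_i)=\sigma(s_i^4)$.

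Since $x^2$ and $x^3$ have degree two, a Hamiltonian cycle of $H_\sigma$ contains every path $x^1x^2x^3x^4$. Hence $H_\sigma$ is Hamiltonian exactly if $D_\alpha$ is, and the edges $x^1x^2$ and $x^3x^4$ form a backbone.
\end{proof}

\subsection{Kites}

A \emph{kite} is a $4$-cycle $a,b_0,c,b_1$ in which both edges at $c$ are doubled. Each of the four edges at $c$ is the \emph{twin} of the other edge parallel to it. The kite is connected to the rest of the graph by one edge at $a$, its \emph{tail}, and by any number of \emph{outer edges} at its \emph{exits} $b_0$ and $b_1$. The \emph{state} of a kite in a PM is the matching edge at $c$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,fill,inner sep=1.8pt}]
\node[vx,label=left:$u$] (u) at (-1.8,0) {};
\node[vx,label=above:$a$] (a) at (0,0) {};
\node[vx,label=above:$b_0$] (b0) at (1.3,1) {};
\node[vx,label=below:$b_1$] (b1) at (1.3,-1) {};
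\node[vx,label=right:$c$] (c) at (2.6,0) {};
\draw (u) -- node[below]{\small tail} (a) -- (b0);
\draw[line width=2pt] (a) -- (b1);
\draw[line width=2pt] (b0) to[bend right=18] (c);
\draw (b0) to[bend left=18] (c);
\draw (b1) to[bend left=18] (c);
\draw (b1) to[bend right=18] (c);
\foreach \y in {0.9,1.2,1.5} {
  \draw[dashed] (b0) -- (4.2,\y);
  \draw[dashed] (b1) -- (4.2,-\y);
}
\node[right] at (4.2,1.2) {$L_0(u)$};
\node[right] at (4.2,-1.2) {$L_1(u)$};
\end{tikzpicture}
\caption{A kite attached to $u$, with its outer edges dashed. Changing the bold state to its twin takes two visits through $b_0$, but at least four if only $b_1$ is used.}
\label{fig:kite}
\end{figure}

\begin{lemma}\label{lem:kite}
Let $K$ be a kite and $i\in\set{0,1}$. Let $M,M'$ be PMs that both contain the edge $ab_{1-i}$ of $K$ and give $K$ different states. Then every flip sequence from $M$ to $M'$ has one of the following properties.
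\begin{enumerate}
\item Some flip lies inside $K$.
\item The outer edges at $b_i$ are flipped at least twice in total.
\item The outer edges at $b_{1-i}$ are flipped at least four times in total.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that all three fail. No outer edge of $K$ lies in $M$ or $M'$, so each is flipped an even number of times. Hence at most one outer edge $g$ is ever flipped, it is incident to $b_{1-i}$, and it is flipped twice. A flip that meets $K$ uses at least two edges leaving $K$, so it uses exactly $g$ and the tail. As the state changes, exactly two flips meet $K$.

The edge $ab_{1-i}$ is matched before the first of them and after the second. Both flips pass through $a$, so both contain this edge. They therefore run along the tail, $ab_{1-i}$ and $g$, and miss $c$. So the state never changes, a contradiction.
\end{proof}

\subsection{Definition of $G_H$}

Let $H$ be a list graph with backbone $F$, and let $N\ge1$. Start with the vertex set $U\cup W$ and no edges. For every $u\in U$ add $N+1$ kites, numbered $0,\dots,N$. Each has the tail $ua$ and the outer edges $b_iw$ for $i\in\set{0,1}$ and $w\in L_i(u)$. This is the graph $G_H$. It is bipartite, with $U$ and the exits forming one side.

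The vertex $u$ and its kites form the \emph{bundle} of $u$. An outer edge from this bundle to $w$ \emph{projects} to the edge $uw$ of $H$. The tails are bridges of their bundle, so a cycle without outer edges lies inside a kite.

The PMs of $G_H$ are easy to describe. The state of a kite covers one exit, and we call the other exit \emph{free}. In each bundle exactly one tail is matched, and we call its kite \emph{open}. The free exit of an open kite must be matched by an outer edge. In every other kite, $a$ must be matched to the free exit. So a PM of $G_H$ amounts to an arbitrary choice of
\begin{itemize}
\item a state for every kite,
\item an open kite in every bundle, and
\item a PM of $H_\tau$, called its \emph{projection}, where $b_{\tau(u)}$ is the free exit of the open kite of $u$.
\end{itemize}
In particular, a PM has exactly one outer edge at each bundle, so a flip has at most two. A flip thus passes through each bundle at most once, which gives the following fact.
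\begin{equation}\label{eq:proj}
\text{If a flip has $\ell>2$ outer edges, they project to a cycle of length $\ell$ in $H$.}
\end{equation}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $M,M'$ be PMs of $G_H$. For every kite, with state $e$ in $M$ and state $e'$ in $M'$, choose a state $f$ that is a twin of neither. If $e$ and $e'$ are twins, take an edge at the other exit. Otherwise take $f=e$.

We define PMs $M_0,\dots,M_N$. In $M_j$ the open kites are those numbered $j$, and a kite numbered $i$ has state
\[
e \text{ if } j<i,\qquad f \text{ if } j=i,\qquad e' \text{ if } j>i.
\]
The free exits of the open kites define a pattern $\tau_j$. As the projection of $M_j$ we take $F$ if $j$ is even. If $j$ is odd, we take $Z_j\setminus F$ for a Hamiltonian cycle $Z_j$ of $H_{\tau_j}$. Both are PMs of $H_{\tau_j}$, because $F$ is a backbone. Finally, put $M_{-1}=M$ and $M_{N+1}=M'$. Their states also follow the displayed rule.

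\textbf{Claim:} For $-1\le j\le N$, every cycle of $M_j\symdiff M_{j+1}$ contains an outer edge.

Otherwise the cycle lies inside a kite, say one numbered $i$. Every cycle inside a kite contains $c$, so the state differs between $M_j$ and $M_{j+1}$, and $i\in\set{j,j+1}$. The two states are not twins, by the choice of $f$, so the cycle contains $a$. But $M_i$ matches $a$ by the tail, so the cycle leaves the kite. This proves the claim.

By the claim, $M\symdiff M_0$ and $M_N\symdiff M'$ have at most $|W|=n$ cycles each. Now let $0\le j<N$. The outer edges of $M_j$ and $M_{j+1}$ belong to different kites, so all $2n$ of them lie in $M_j\symdiff M_{j+1}$. There are two at each bundle and two at each vertex of $W$, and the edges of each such pair lie on the same cycle. They project to the Hamiltonian cycle $Z_j$ or $Z_{j+1}$, so all $2n$ lie on one cycle. By the claim there is no other cycle. Hence $\dist(M,M')\le n+N+n$.
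\end{proof}

For the lower bound, fix a pattern $\sigma$. In the bundle of $u$, give \emph{weight} $2$ to the outer edges at the exits $b_{\sigma(u)}$, and weight $1$ to the other outer edges. Edges of weight $2$ project into $H_\sigma$. The \emph{value} of a flip is $4$ if it lies inside a kite, and the total weight of its outer edges otherwise.

\begin{lemma}\label{lem:count}
If every flip has value at most $\lambda$, then $\diam(P_{G_H})\ge 4nN/\lambda$.
\end{lemma}
\begin{proof}
Let $M$ be a PM in which every kite of $u$ has a state covering $b_{\sigma(u)}$, the open kites are those numbered $0$, and the projection is $F$. Obtain $M'$ by replacing every state with its twin. Consider a flip sequence of length $d$ from $M$ to $M'$. Lemma~\ref{lem:kite} applies, with $i=\sigma(u)$, to each of the $nN$ kites that are not open. In each of its three cases, the kite contributes at least $4$ to the total value of the flips. Hence $d\lambda\ge4nN$.
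\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
A flip inside a kite has value $4<4n$. Any other flip has at most $2n$ outer edges. It can reach value $4n$ only if it has $2n$ outer edges of weight $2$, and by \eqref{eq:proj} these would project to a Hamiltonian cycle of $H_\sigma$. So every flip has value at most $4n-1$, and Lemma~\ref{lem:count} gives
\[
\diam(P_{G_H})\ge\frac{4nN}{4n-1}>N+\frac{N}{4n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Containment was shown above. Given $\varphi$, take $H$ from Lemma~\ref{lem:base} and set $N=8n^2$. After removing parallel edges, $G_H$ is a simple bipartite graph on $\Theta(n^3)$ vertices, computable in polynomial time. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, $\varphi$ is a yes-instance if and only if $\diam(P_{G_H})\le 8n^2+2n$.
\end{proof}

\section{Inapproximability}

Theorem~\ref{thm:gap} needs no new construction, only the following starting point.

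\begin{theorem*}[Haviv, Regev and Ta-Shma \cite{HRT07}]
There are constants $\beta\ge1$ and $0<\eta<1$ with the following property. Among instances of $\forall\exists$-3SAT in which each variable occurs at most $\beta$ times, it is $\Pi^p_2$-hard to distinguish yes-instances from instances with an assignment $\alpha$ of the universal variables whose every extension violates at least an $\eta$-fraction of the clauses.
\end{theorem*}

Let $\varphi$ be such an instance with $m$ clauses, and build $D$ and $H$ as in Section~\ref{sec:base}. A variable with $q$ occurrences contributes $3q+4\le7q$ vertices to $D$. So $8\le|V(D)|\le22m$ and $16\le n\le44m$. Put $\gamma=\eta/(88\beta)$.

\begin{lemma}\label{lem:gap}
Suppose that every extension of $\alpha$ violates at least $\eta m$ clauses. Let $\sigma$ be a pattern with $\sigma(s_i^4)=\alpha(z_i)$ for all universal $z_i$. Then every flip has value at most $(4-\gamma)n$.
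\end{lemma}
\begin{proof}
Consider a flip of value $4n-\Delta$. Since $n\ge16$, we may assume that this value exceeds $16$. By \eqref{eq:proj}, the flip then projects to a cycle $Z$ of $H$ of length more than $8$. Call a vertex of $H$ \emph{good} if it lies on $Z$ and both of its edges on $Z$ belong to $H_\sigma$.

Group the outer edges of the flip by the endpoint of their projection in $U$. Each of the $n$ groups has weight at most $4$, with equality only at good vertices. So at most $\Delta$ vertices of $U$ are not good, and the same argument applies to $W$. Call a vertex $x$ of $D$ good if $x^1,\dots,x^4$ are all good. At most $2\Delta$ vertices of $D$ are not good.

Let $S$ consist of the arcs $x\to y$ of $D_\alpha$ with $x^4y^1\in Z$. If $x$ is good, then $Z$ contains the path $x^1x^2x^3x^4$, so $x$ has exactly one entering and one leaving arc in $S$. Two good vertices cannot form a $2$-cycle in $S$, since $Z$ would then have length $8$. Hence Lemma~\ref{lem:row} provides a value for each variable whose row consists of good vertices. Complete these values to an extension of $\alpha$.

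A clause is satisfied whenever its own vertex and all vertices in the rows of its variables are good. Each vertex of $D$ appears in this condition for at most $\beta$ clauses. Thus $\eta m\le2\beta\Delta$, which gives $\Delta\ge\gamma n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $N=\lceil32/\gamma\rceil\,n$ and $t=N+2n$, so that $t\le(1+\gamma/16)N$. For a yes-instance, Lemmas~\ref{lem:base} and~\ref{lem:upper} give $\diam(P_{G_H})\le t$. In the other case, Lemmas~\ref{lem:count} and~\ref{lem:gap} give
\[
\diam(P_{G_H})\ge\frac{4N}{4-\gamma}>\Bigl(1+\frac{\gamma}{4}\Bigr)N\ge\Bigl(1+\frac{\gamma}{8}\Bigr)t.
\]
The theorem follows with $\varepsilon=\gamma/8$.
\end{proof}

\section{Conclusion}

Parallel copies of one four-vertex gadget suffice to make the diameter of the bipartite perfect matching polytope $\Pi^p_2$-hard, both to compute and to approximate. We have not tried to determine an explicit $\varepsilon$. Our graphs have vertices of large degree and need not be planar, so Wulf's question about planar graphs of maximum degree three is not settled here. It would also be interesting to know whether the kite helps to decide if computing the radius of $P_G$ is $\Sigma^p_3$-hard, a question raised for general polytopes by Dorfer \cite{Dor26}.

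\end{document}
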